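\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\Rp{\mathbb R_{\geq0}}
\newcommand\Ar{\mathbf{Ar}}
\newcommand\IC{\mathbf{ICones}}
\newcommand\SC{\mathbf{SCones}}
\newcommand\AC{\mathbf{ACones}}
\newcommand\Ball{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\Lin{\mathsf{Lin}}
\newcommand\Free{\mathsf L}
\newcommand\der{\mathsf{der}}
\newcommand\dig{\mathsf{dig}}
\newcommand\pr{\mathsf{pr}}
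\newcommand\Ev{\mathsf{Ev}}
\newcommand\sm{\mathsf m}
\newcommand\oc{\mathord!}
\newcommand\with{\mathbin\&}
\newcommand\Norm[1]{\lVert#1\rVert}
\newcommand\Pair[2]{\langle#1,#2\rangle}
\newcommand\Ax[1]{\textup{(\textbf{#1})}}
\newcommand\Case{\par\smallskip\noindent$\blacktriangleright$\ }
\newcommand\Para[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Linearization in integrable cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrhard and Geoffroy proved that integrable cones are a model of
intuitionistic linear logic, with one exponential for stable functions
and another for analytic functions. We give a short, self-contained
proof of their theorem. The tensor product, both exponentials and all
colimits come from a single construction: the cone of those
functionals on scalar-valued maps against which every cone-valued map
of the same kind has a Pettis integral. No adjoint functor theorem is
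used, and the cones of stable and of analytic functions are produced by
the construction instead of being built beforehand. We also obtain
generators for the tensor product and the exponentials.
\end{abstract}

\maketitle

\section*{Introduction}

The tensor product and the exponential of a model of linear logic can
be constructed in various ways:
\begin{itemize}
\item in coordinates, as in probabilistic coherence spaces~\cite{DE11};
\item inside the dual of a space of scalar-valued functions, as in
  convenient vector spaces~\cite{BET12};
\item by an adjoint functor theorem, as in cones~\cite{Ehr20,EG25}.
\end{itemize}
We show that a variant of the second method applies to the integrable
cones of Ehrhard and Geoffroy~\cite{EG25}, and that it makes the
construction of their model much shorter.

\Para{The theorem.}
Integrable cones interpret probabilistic programs that sample from
continuous distributions. The main theorem of~\cite{EG25} says that
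their category $\IC$ is symmetric monoidal closed and is a Seely
category in two ways. The Kleisli categories are the cartesian closed
categories $\SC$, of stable and measurable functions, and $\AC$, of
analytic functions. This is Theorem~\ref{th:main} below, with the same
definitions and in the same generality.

The original proof builds six kinds of integrable cones of functions,
one after the other: paths, linear maps, stable functions, symmetric
multilinear maps, homogeneous polynomials and analytic functions. It
composes nonlinear maps with the help of local cones. It then obtains
the tensor product and the exponentials from the special adjoint
functor theorem, after proving that $\IC$ is well-powered and that
three functors preserve limits. Since this says nothing about the
elements or the paths of the resulting objects, further arguments are
needed to turn the adjunctions into the isomorphisms that a model
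requires.

\Para{Integrating against a functional.}
The Pettis integral of a function $f:S\to D$ against a measure $\mu$ is
the element $d\in D$ such that $\ell(d)=\int\ell\circ f\,d\mu$ for all
linear forms $\ell$. The measure enters only as a functional on scalar
functions. So fix a class $\cF$ of maps on $S$, for instance the
bilinear, the stable or the analytic ones. For any functional $\xi$ on
the scalar-valued maps of $\cF$, we can ask for a $d$ such that
\[
  \ell(d)=\xi(\ell\circ f)\qquad\text{for all }\ell .
\]
We call $\xi$ an \emph{integrator} if such a $d$ exists for every $D$
and every $D$-valued map $f$ of $\cF$. The integrators form an
integrable cone $\Free\cF$, on which every $f$ of $\cF$ induces a
linear map. Theorem~\ref{th:lin} states that
\[
  (\Free\cF\multimap D)\simeq\cF(D)
\]
as integrable cones, under one condition: the Dirac map
$S\to\Free\cF$ must itself belong to $\cF$. That $\cF(D)$ is an
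integrable cone is part of the conclusion.

\Para{The three instances.}
For bilinear maps the condition is immediate. For stable functions it
holds because finite differences are integrators, and for analytic
functions because Taylor coefficients are integrators. It remains to
compose and to curry nonlinear maps, which we do by regrouping sums of
positive terms. The axioms of integrable cones are checked for cones of
functions only once, in Lemma~\ref{lem:closed}. We use no result
of~\cite{EG25}. The prerequisites are the monotone convergence and
Tonelli theorems, inclusion--exclusion, and elementary category theory.

\Para{Related work.}
Cones are due to Selinger~\cite{Sel04}, measurability tests and stable
functions to Ehrhard, Pagani and Tasson~\cite{EPT18}, and weak
integrals to Pettis~\cite{Pet38}. Besides the definitions, we keep
from~\cite{EG25} the form of the tests on cones of functions, the
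construction of limits, the polarization and binomial expansions of
analytic functions, and the checking of coherence diagrams on pure
tensors. Geoffroy, Tasson and Walch~\cite{GTW26} have recently proved
that the analytic exponential is the free one, referring
to~\cite{EG25} for the model itself. They use a condensed presentation
of integrable cones close to quasi-Borel spaces~\cite{HKSY17}, and
Section~\ref{sec:spaces} is in the same spirit.

Linearizing a class of maps inside the dual of its scalar-valued
members is classical in functional analysis; see Mujica~\cite{Muj91}
and Carando and Zalduendo~\cite{CZ04}. Our way of choosing the right
part of the dual is a version of the encoding
$\forall D.\,\cF(D)\to D$ of polymorphic type theory~\cite{BMP06}, with
a naturality condition as in~\cite{AFS18}. The uniqueness argument of
Theorem~\ref{th:lin} is the one which shows that a limit of the
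identity functor is initial~\cite[X.1]{Mac71}. The identity behind
Lemma~\ref{lem:cubes} is Hartmann's form~\cite{Har26} of the discrete
Fa\`a di Bruno formula~\cite{DT08}; see also~\cite{EW26} for a
functorial account of finite differences.

\tableofcontents

\section{Preliminaries}

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, and $x^n$ for the $n$-tuple
$(x,\dots,x)$. If $\vec u=(u_1,\dots,u_n)$ and $I\subseteq[n]$, then
$u_I=\sum_{i\in I}u_i$. In $\Rp$ we set $\sup\emptyset=0$ and $0^0=1$.

We fix a small full subcategory $\Ar$ of the category of measurable
spaces. Its objects are nonempty, it is closed under binary products,
and it contains the one-point space $0$. The letters $X,Y$ range over
its objects.

\subsection{Categories}
A \emph{Seely category}~\cite{Mel09} is a symmetric monoidal closed
category with finite products $(\with,\top)$, a comonad
$(\oc,\der,\dig)$ and natural isomorphisms
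\[
  \sm^0:1\to\oc\top,\qquad
  \sm^2_{B,C}:\oc B\otimes\oc C\to\oc(B\with C).
\]
These must make $\oc$ a symmetric monoidal functor from $(\with,\top)$
to $(\otimes,1)$ and satisfy
\begin{equation}\label{eq:seely}
  \oc\langle\oc\pr_1,\oc\pr_2\rangle\circ\dig_{B\with C}\circ\sm^2_{B,C}
  =\sm^2_{\oc B,\oc C}\circ(\dig_B\otimes\dig_C).
\end{equation}

\section{Integrable cones}

\subsection{Basic definitions}
We recall the objects studied in~\cite[\S\S2--4]{EG25}.

A \emph{cone} is an $\Rp$-semimodule $C$ with cancellative addition, in
which $x+y=0$ implies $x=0$. It is ordered by $x\leq y$ iff $y=x+z$ for
some $z\in C$. It comes with a norm $C\to\Rp$ which is homogeneous,
subadditive, increasing, and zero only at $0$. Finally, every
increasing sequence in the unit ball $\Ball C=\{x\mid\Norm x\leq1\}$
must have a least upper bound (lub) in $C$, and this lub must lie in
$\Ball C$.

``Bounded'' always refers to the norm. A function is
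\emph{$\omega$-continuous} if it is increasing and preserves the lubs
of bounded increasing sequences. Sums with signs are computed in the
real vector space $C-C$, in which $C$ embeds by cancellation.

\begin{definition}
A \emph{measurable cone} is a cone $C$ with, for each $X$, a set
$\cM^C_X$ of \emph{tests} $m:X\times C\to\Rp$. Tests are additive,
homogeneous and $\omega$-continuous in their second argument, and those
of $\cM^C_0$ are seen as functions on $C$. The axioms are as follows.
\begin{itemize}
\item[] \Ax{Msmeas} If $x\in\Ball C$, then $m(-,x)$ is measurable with
  values in $[0,1]$.
\item[] \Ax{Mscomp} If $m\in\cM^C_X$ and $\varphi\in\Ar(Y,X)$, then
  $m(\varphi(-),-)\in\cM^C_Y$.
\item[] \Ax{Mssep} The tests of $\cM^C_0$ separate the points of $C$.
\item[] \Ax{Msnorm}
  $\Norm x=\sup\{m(x)/\Norm m\mid 0\neq m\in\cM^C_0\}$, where
  $\Norm m=\sup m(\Ball C)$.
\end{itemize}
A \emph{path} of $C$ is a bounded $\gamma:X\to C$ such that
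$(y,r)\mapsto m(y,\gamma(r))$ is measurable on $Y\times X$ for all $Y$
and all $m\in\cM^C_Y$. The measurable cone $C$ is \emph{integrable} if,
for each path $\gamma:X\to C$ and each finite measure $\mu$ on $X$,
some element $\int\gamma\,d\mu$ of $C$ satisfies
\[
  m\Big(\int\gamma\,d\mu\Big)=\int m(\gamma(r))\,\mu(dr)
  \qquad\text{for all }m\in\cM^C_0 .
\]
\end{definition}

This element is unique by \Ax{Mssep}. By \Ax{Mscomp}, we have
$m(r,-)\in\cM^C_0$ whenever $m\in\cM^C_X$ and $r\in X$. From now on
$B,C,D,E$ denote integrable cones. The integrable cone $1$ is $\Rp$,
with $(r,x)\mapsto x$ as its only test on each $X$.

\subsection{Spaces and linear maps}\label{sec:spaces}
A \emph{space} is a set $S$ with, for each $X$, a set of functions
$X\to S$ called \emph{paths}. The paths must include the constants and
be closed under precomposition with the morphisms of $\Ar$. A function
between spaces is \emph{measurable} if it maps paths to paths. Each
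measurable cone is a space, and so is each $X$, with the morphisms
$Y\to X$ as paths. The paths of a subset are the paths that range in
it, and those of a finite product are the tuples of paths.

\begin{lemma}\label{lem:meas}
A bounded function $f$ from a space $S$ to a measurable cone is
measurable iff $r\mapsto m(r,f(\sigma(r)))$ is measurable for all $X$,
all paths $\sigma:X\to S$ and all $m\in\cM_X$.
\end{lemma}
\begin{proof}
For the direct implication, restrict to the diagonal of $X\times X$.
Conversely, given $\sigma:X\to S$ and $m\in\cM_Y$, precompose both with
the projections of $Y\times X$ and apply the hypothesis. This shows
that $f\circ\sigma$ is a path.
\end{proof}

\begin{definition}
A map $h:B\to D$ is \emph{linear} if it is additive, homogeneous,
$\omega$-continuous and measurable, and if
$h(\int\gamma\,d\mu)=\int h\circ\gamma\,d\mu$ for all $\gamma$ and
$\mu$. A map $h:B_1\times\dots\times B_n\to D$ is \emph{$n$-linear} if
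it is measurable and linear in each argument; for $n=0$ it is an
element of $D$. We write $\Lin(B_1,\dots,B_n;D)$ for the set of these
maps, and $\Norm h$ for the supremum of $\Norm{h(\vec x)}$ over
$\prod_i\Ball B_i$. The category $\IC$ consists of the integrable cones
and the linear maps of norm $\leq1$.
\end{definition}

So in this paper the word ``linear'' includes measurability and
preservation of integrals. Substituting multilinear maps in disjoint
sets of variables into a multilinear map gives a multilinear map.

The norm $\Norm h$ is finite, by an argument of~\cite{Sel04}. Otherwise
there would be $x_{i,k}\in\Ball B_i$ with
$\Norm{h(x_{1,k},\dots,x_{n,k})}\geq k2^{nk}$ for all $k\geq1$. As $h$
is increasing, the elements $y_i=\sup_N\sum_{k=1}^N2^{-k}x_{i,k}$ would
satisfy $\Norm{h(\vec y)}\geq k$ for all $k$.

\subsection{The three operations}\label{sec:ops}
Let $D^*=\IC(D,1)$. This set contains every $m\in\cM^D_0$, and also
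$m/\Norm m$ when $m\neq0$. Hence $D^*$ separates points and
\begin{equation}\label{eq:norm}
  \Norm x=\sup_{\ell\in D^*}\ell(x).
\end{equation}
In particular
$\Norm{\int\gamma\,d\mu}\leq\mu(X)\sup_r\Norm{\gamma(r)}$.

By the \emph{operations} of an integrable cone we mean:
\begin{itemize}
\item finite linear combinations with coefficients in $\Rp$;
\item limits of bounded monotone sequences, where $\lim x_k$ is
  $\sup x_k$ for an increasing sequence and $x_0-\sup(x_0-x_k)$ for a
  decreasing one;
\item integrals of paths against finite measures.
\end{itemize}
Linear maps, and tests in particular, commute with all three.

For a countable family in $D$ we write $x=\sum_jx_j$ when
$m(x)=\sum_jm(x_j)$ for all $m\in\cM^D_0$. If the finite partial sums
are bounded, then their lub along any enumeration is such an $x$.
Conversely, if $x$ exists, then the finite partial sums have norm
$\leq\Norm x$ by \Ax{Msnorm}. It follows that these sums can be
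reordered and regrouped like series in $\Rp$, and that multilinear maps
distribute over them.

\section{Cones of functions}

\subsection{Closed sets of functions}
Given a space $S$, let $D^S$ be the set of bounded measurable functions
$S\to D$, with $\Norm f=\sup_s\Norm{f(s)}$. We make it a space by
declaring $\eta:X\to D^S$ a path when $(r,s)\mapsto\eta(r)(s)$ belongs
to $D^{X\times S}$. For a space $R$ and a bounded $g:R\times S\to D$,
\begin{equation}\label{eq:exp}
  g\text{ is measurable}\iff
  r\mapsto g(r,-)\text{ is a measurable function }R\to D^S .
\end{equation}
Indeed, both sides say that $y\mapsto g(\rho(y),\sigma(y))$ is a path
whenever $\rho:Y\to R$ and $\sigma:Y\to S$ are paths.

\begin{definition}
A subset $P$ of $D^S$ is \emph{closed} if it is closed under the three
operations, computed pointwise. Here monotonicity of sequences refers
to the order of $P$ itself: $f\leq_Pg$ iff $g=f+h$ for some $h\in P$.
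\end{definition}

The order $\leq_P$ can be strictly stronger than the pointwise order.
This is why decreasing limits are listed among the operations.

\begin{lemma}\label{lem:closed}
The set $D^S$ is closed. Every closed $P\subseteq D^S$ is an integrable
cone for the tests
\[
  (\sigma\triangleright m)(r,f)=m(r,f(\sigma(r))),\qquad
  \sigma:X\to S\text{ a path},\ m\in\cM^D_X .
\]
Its paths are the paths of $D^S$ that range in $P$, and its operations
are pointwise.
\end{lemma}
\begin{proof}
The pointwise operations yield bounded functions by~\eqref{eq:norm}. To
see that these are measurable, apply Lemma~\ref{lem:meas} and commute
the test with the operation. We obtain a linear combination or a limit
of measurable real functions, or else a function
$y\mapsto\int m(y,\eta(r)(\sigma(y)))\,\mu(dr)$, which is measurable by
Tonelli's theorem. So $D^S$ is closed. Now let $P$ be closed.

\Case\emph{$P$ is a cone.} Only the existence of lubs is not inherited
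from $D$. Let $(f_k)$ be $\leq_P$-increasing with $\Norm{f_k}\leq1$. Its
pointwise limit $f$ lies in $P$ and has norm $\leq1$. It is an upper
bound, since $f-f_k=\lim_{j\geq k}(f_j-f_k)\in P$. If $g$ is another
upper bound, then $(g-f_k)$ is a decreasing sequence of $P$, so its
limit $g-f$ lies in $P$. Thus $f$ is the lub.

\Case\emph{Tests.} Since lubs are pointwise, $\sigma\triangleright m$
is additive, homogeneous and $\omega$-continuous in $f$. The axioms
\Ax{Msmeas}, \Ax{Mscomp} and \Ax{Mssep} follow at once from
Lemma~\ref{lem:meas} and the same axioms in $D$. For \Ax{Msnorm}, let
$s\in S$ and $m\in\cM^D_0$ satisfy $m(f(s))>0$. Then
$0<\Norm{s\triangleright m}\leq\Norm m$, so that
\[
  \frac{m(f(s))}{\Norm m}
  \leq\frac{(s\triangleright m)(f)}{\Norm{s\triangleright m}}
  \leq\Norm f .
\]
The supremum of the left-hand side over $s$ and $m$ is $\Norm f$.

\Case\emph{Paths and integrals.} By Lemma~\ref{lem:meas} in $P$, a
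bounded $\eta:X\to P$ is a path for these tests iff
$y\mapsto m(y,\eta(\varphi(y))(\sigma(y)))$ is measurable for all paths
$(\varphi,\sigma):Y\to X\times S$ and all $m\in\cM^D_Y$. By
Lemma~\ref{lem:meas} in $D$, this means that $\eta$ is a path of $D^S$.
Its pointwise integral lies in $P$ and satisfies the defining equation
of the integral for every test $s\triangleright m$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $P\subseteq D^S$ be closed. A map $h:\prod_{i=1}^nB_i\to P$ is
$n$-linear iff $h(-)(s)$ is $n$-linear for each $s$, and
$(\vec x,s)\mapsto h(\vec x)(s)$ is bounded and measurable on
$\prod_i\Ball B_i\times S$.
\end{lemma}
\begin{proof}
Paths are bounded, so by homogeneity the measurability of $h$ can be
checked on $\prod_i\Ball B_i$, where~\eqref{eq:exp} applies. If $h$ is
additive in each argument, it is increasing for $\leq_P$. The remaining
conditions are equations between operations, and the operations of $P$
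are pointwise.
\end{proof}

\subsection{The cone of multilinear maps}
We identify a multilinear map with its restriction to the product of
the unit balls.

\begin{lemma}\label{lem:multi}
The set $\Lin(B_1,\dots,B_n;D)$ is closed in
$D^{\Ball B_1\times\dots\times\Ball B_n}$.
\end{lemma}
\begin{proof}
Let $h$ be obtained from $n$-linear maps by a pointwise operation. By
homogeneity the same formula defines $h$ on all of $\prod_iB_i$, and
$h$ is measurable by Lemma~\ref{lem:closed}. Fix all the arguments but
one. Composing with tests shows that $h$ is additive and homogeneous,
hence increasing. Preservation of lubs and of integrals can then be
checked through tests as well, so we may assume $D=1$.

The case of a linear combination is clear. If $h$ is an increasing
limit or an integral, we must exchange two suprema, or a supremum and
an integral (monotone convergence), or two integrals. Tonelli's theorem
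allows the last exchange because $(r,y)\mapsto\eta(r)(\gamma(y))$ is
jointly measurable when $\eta$ and $\gamma$ are paths. Finally, a
decreasing limit $\lim h_k$ is the difference of the two linear maps
$h_0$ and $\lim(h_0-h_k)$, so it also commutes with lubs and integrals.
\end{proof}

We write $B\multimap D$ for the integrable cone $\Lin(B;D)$, whose unit
ball is $\IC(B,D)$. By Lemma~\ref{lem:pointwise}, currying is a
bijection
\begin{equation}\label{eq:curry}
  \Lin(B,C;D)\simeq B\multimap(C\multimap D).
\end{equation}
It preserves norms, it matches paths by~\eqref{eq:exp}, and the
operations are pointwise on both sides. So it is an isomorphism of
$\IC$. Uncurrying the identity shows that evaluation
$(C\multimap D)\times C\to D$ is bilinear. Tests show that
$(d,\lambda)\mapsto\lambda d$ is bilinear $D\times1\to D$, and currying
this map gives an isomorphism $D\simeq(1\multimap D)$, whose inverse is
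evaluation at $1$.

\subsection{Limits}

\begin{proposition}\label{prop:limits}
The category $\IC$ has all small limits.
\end{proposition}
\begin{proof}
The product of $(C_i)_{i\in I}$ is the set of bounded families
$\vec x\in\prod_iC_i$, with the supremum norm and the tests
$(r,\vec x)\mapsto m(r,x_i)$ for $i\in I$ and $m\in\cM^{C_i}_X$. Order
and lubs are componentwise. The axioms on tests follow from those of
the $C_i$, since the test induced by $m\in\cM^{C_i}_0$ has the same
norm as $m$. The paths are the bounded functions whose components are
paths, and they are integrated componentwise. Hence a map into this
cone is a morphism iff its components are.

Given $f,g\in\IC(C,D)$, the set $\{x\mid f(x)=g(x)\}$ is closed in $C$,
seen as the set of functions from a one-point space to $C$. It is the
equalizer of $f$ and $g$ by Lemmas~\ref{lem:closed}
and~\ref{lem:pointwise}.
\end{proof}

Notice that $\Ball(B\with C)$ is the product space
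$\Ball B\times\Ball C$, and that $\top=\{0\}$.

\section{Integrators and the tensor product}

\subsection{The cone of integrators}
A \emph{class of maps} $\cF$ on a space $S$ assigns to each integrable
cone $D$ a subset $\cF(D)$ of $D^S$, in such a way that
$h\circ f\in\cF(E)$ whenever $f\in\cF(D)$ and $h:D\to E$ is linear. We
write $\Ball\cF(D)$ for the subspace of $D^S$ formed by the
$f\in\cF(D)$ of norm $\leq1$, and we set
\[
  T=\Ball\cF(1).
\]

\begin{definition}
An \emph{integrator} for $\cF$ is a $\xi\in1^T$ with the following
property: for every $D$ and every $f\in\Ball\cF(D)$, there is an
element $\Pair\xi f$ of $D$ such that
\begin{equation}\label{eq:pettis}
  \ell(\Pair\xi f)=\xi(\ell\circ f)\qquad\text{for all }\ell\in D^*.
\end{equation}
We write $\Free\cF$ for the set of integrators.
\end{definition}

The element $\Pair\xi f$ is unique because $D^*$ separates points.
Although $D$ ranges over a proper class, $\Free\cF$ is a subset of the
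set $1^T$, so no question of size arises.

\begin{example}
Let $S=X$ and let $\cF(D)=D^X$ be the set of paths. A finite measure
$\mu$ on $X$ gives the integrator $\xi(t)=\int t\,d\mu$, and then
$\Pair\xi\gamma=\int\gamma\,d\mu$.
\end{example}

The \emph{Dirac map} $\delta$ is defined by $\delta(s)(t)=t(s)$ for
$s\in S$ and $t\in T$. By~\eqref{eq:exp}, evaluation $T\times S\to1$ is
measurable, and hence so is $\delta:S\to1^T$. Each $\delta(s)$ is an
integrator of norm $\leq1$, with
\begin{equation}\label{eq:dirac}
  \Pair{\delta(s)}f=f(s).
\end{equation}

\begin{lemma}\label{lem:free}
The set $\Free\cF$ is closed in $1^T$, and so it is an integrable cone.
For each $f\in\Ball\cF(D)$, the map $\bar f=\Pair{-}f$ belongs to
$\IC(\Free\cF,D)$. Moreover $(\xi,f)\mapsto\Pair\xi f$ is measurable on
$\Free\cF\times\Ball\cF(D)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:pettis}, integrators are closed under linear combinations,
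and $\bar f$ is additive and homogeneous. In particular $\bar f$ is
increasing. By~\eqref{eq:norm} we have
$\Norm{\Pair\xi f}\leq\Norm\xi$.

\Case\emph{Measurability.} By homogeneity we may restrict to
$\Norm\xi\leq1$ and use Lemma~\ref{lem:meas}. Let $\eta:X\to\Free\cF$
and $\theta:X\to\Ball\cF(D)$ be paths, and let $m\in\cM^D_X$. Set
$\tau(r)=m(r,-)\circ\theta(r)\in T$. The function
$(r,s)\mapsto m(r,\theta(r)(s))$ is measurable on the space $X\times S$
by \Ax{Mscomp} and Lemma~\ref{lem:meas}, so $\tau$ is a path of $T$.
Therefore
\[
  m(r,\Pair{\eta(r)}{\theta(r)})=\eta(r)(\tau(r))
\]
is a measurable function of $r$.

\Case\emph{Limits and integrals.} Let $(\xi_k)$ be a bounded monotone
sequence of $\Free\cF$, and let $\eta$ be a path of $\Free\cF$. By what
precedes, $(\bar f(\xi_k))$ is a bounded monotone sequence of $D$ and
$\bar f\circ\eta$ is a path of $D$. For $\ell\in D^*$ we get
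\[
  \ell\big(\lim_k\bar f(\xi_k)\big)=\lim_k\xi_k(\ell\circ f),\qquad
  \ell\Big(\int\bar f\circ\eta\,d\mu\Big)
  =\int\eta(r)(\ell\circ f)\,\mu(dr).
\]
The pointwise limit and the pointwise integral belong to $1^T$ by
Lemma~\ref{lem:closed}. These two equations say that they are
integrators, and also that $\bar f$ commutes with both operations.
\end{proof}

\subsection{The linearization theorem}

\begin{theorem}\label{th:lin}
Let $\cF$ be a class of maps on $S$ such that
\[
  \Ax{Dirac}\qquad\delta\in\cF(\Free\cF).
\]
Then each $\cF(D)$ is closed in $D^S$, and $h\mapsto h\circ\delta$ is
an isomorphism of integrable cones $(\Free\cF\multimap D)\to\cF(D)$,
natural in $D$. On unit balls its inverse is $f\mapsto\bar f$.
\end{theorem}
\begin{proof}
By \Ax{Dirac}, the map $\Phi(h)=h\circ\delta$ takes its values in
$\cF(D)$. It is natural in $D$, and $\Phi(\bar f)=f$
by~\eqref{eq:dirac}.

By \Ax{Dirac} again, we can integrate $\delta$ itself against any
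$\xi\in\Free\cF$. Evaluation at $t\in T$ is a test of $\Free\cF$, and
its composite with $\delta$ is $t$. So~\eqref{eq:pettis} gives
$\Pair\xi\delta(t)=\xi(t)$, that is,
\[
  \Pair\xi\delta=\xi .
\]
Now let $h\in\IC(\Free\cF,D)$ and $\ell\in D^*$. Since
$\ell\circ h\in(\Free\cF)^*$, we have
\[
  \ell(h(\xi))=(\ell\circ h)(\Pair\xi\delta)=\xi(\ell\circ h\circ\delta),
\]
which means that $h=\overline{\Phi(h)}$.

Thus $\Phi$ is additive and homogeneous, and it is bijective between
the unit balls. As $\cF(D)$ is closed under scalar multiplication,
$\Phi$ is a bijection and preserves norms. Being an additive bijection,
it also matches the two orders. It is measurable because $\delta$ is.
Its inverse is measurable by~\eqref{eq:exp}, the last assertion of
Lemma~\ref{lem:free}, and homogeneity.

So every finite family, bounded monotone sequence or path of $\cF(D)$
is the image of one in $\Free\cF\multimap D$. The operations of the
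latter cone are pointwise, and $\Phi$ turns them into the pointwise
operations on $S$. Hence $\cF(D)$ is closed, and $\Phi$ and $\Phi^{-1}$
commute with the operations.
\end{proof}

\begin{proposition}\label{prop:colimits}
Every small diagram $(C_i)_i$ in $\IC$ has a colimit.
\end{proposition}
\begin{proof}
Let $S$ be the disjoint union of the $\Ball C_i$, whose paths are those
of the summands. Let $\cF(D)$ be the set of bounded families of linear
maps $f_i:C_i\to D$ that commute with the arrows of the diagram. The
components of $\delta$ extend by homogeneity to maps
$\delta_i:C_i\to\Free\cF$, with $\delta_i(x)(t)=t_i(x)$. They are
linear by Lemma~\ref{lem:pointwise}, and they commute with the arrows
of the diagram because each $t$ does. So \Ax{Dirac} holds, and
$\Free\cF$ is the colimit by Theorem~\ref{th:lin}.
\end{proof}

\subsection{The symmetric monoidal closed structure}
We define $B\otimes C=\Free\cF$ for the class $\cF=\Lin(B,C;-)$ on
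$\Ball B\times\Ball C$. The Dirac map extends by homogeneity to
$B\times C$, as $(x\otimes y)(t)=t(x,y)$. This map is bilinear by
Lemma~\ref{lem:pointwise}, so \Ax{Dirac} holds. Theorem~\ref{th:lin}
and~\eqref{eq:curry} give isomorphisms of integrable cones
\begin{equation}\label{eq:tensor}
  (B\otimes C)\multimap D\ \simeq\ \Lin(B,C;D)\ \simeq\
  B\multimap(C\multimap D).
\end{equation}

\begin{theorem}\label{th:smcc}
The category $(\IC,\otimes,1,\multimap)$ is symmetric monoidal closed.
\end{theorem}
\begin{proof}
A linear map $h$ on $B\otimes C$ is determined by the values
$h(x\otimes y)$, which depend linearly on $x$ and on $y$. By induction,
a linear map on any iterated tensor product is determined by its values
on pure tensors.

By~\eqref{eq:tensor}, the formulas $x\otimes y\mapsto f(x)\otimes g(y)$
and $x\otimes y\mapsto y\otimes x$ define the action of $\otimes$ on
morphisms and an involutive symmetry. We also have bijections, natural
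in $D$,
\begin{align*}
  \IC((B_1\otimes B_2)\otimes B_3,D)
  &\simeq\IC(B_1,B_2\multimap(B_3\multimap D))\\
  &\simeq\IC(B_1,(B_2\otimes B_3)\multimap D)
   \simeq\IC(B_1\otimes(B_2\otimes B_3),D),\\
  \IC(B\otimes1,D)&\simeq\IC(B,1\multimap D)\simeq\IC(B,D).
\end{align*}
By the Yoneda lemma they come from isomorphisms, which act by
$(x\otimes y)\otimes z\mapsto x\otimes(y\otimes z)$ and
$x\otimes\lambda\mapsto\lambda x$. The left unitor is obtained by
symmetry. Functoriality, naturality and the coherence equations hold on
pure tensors, and hence everywhere. Closedness is~\eqref{eq:tensor}.
\end{proof}

\subsection{What is needed for an exponential}\label{sec:needed}
Each of the next two sections defines sets
$\cN(B,D)\subseteq D^{\Ball B}$ of nonlinear functions, such that
$\cN(B,-)$ is a class of maps on $\Ball B$. We put
$\oc B=\Free\,\cN(B,-)$. Once \Ax{Dirac} is proved for these classes,
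Theorem~\ref{th:lin} makes $\cN(B,D)$ an integrable cone with pointwise
operations. We denote it by $B\Rightarrow D$, so that
\begin{equation}\label{eq:girard}
  (\oc B\multimap D)\simeq(B\Rightarrow D).
\end{equation}
Besides \Ax{Dirac}, we shall prove two properties.
\begin{itemize}
\item[] \Ax{Comp} Constant maps, linear maps and bilinear maps belong
  to $\cN$, the last being seen as functions on $\Ball(B\with C)$. If
  $f\in\Ball\cN(B,C)$ and $g\in\cN(C,D)$, then $g\circ f\in\cN(B,D)$.
\item[] \Ax{Curry} If $f\in\cN(B\with C,D)$, then $F(x)=f(x,-)$ defines
  an element $F$ of $\cN(B,C\Rightarrow D)$.
\end{itemize}

\section{Stable functions}

\begin{definition}[{\cite{EPT18}, \cite[\S7]{EG25}}]
A function $f:\Ball B\to D$ is \emph{totally monotonic} if
\[
  \Delta f(x;\vec u)=\sum_{I\subseteq[n]}(-1)^{n-\#I}f(x+u_I)
\]
belongs to $D$ for all $n\geq0$ and all $x,u_1,\dots,u_n\in B$ with
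$x+u_{[n]}\in\Ball B$. It is \emph{stable} if it is also bounded and
$\omega$-continuous. We write $\cN_{\mathsf s}(B,D)$ for the set of
stable and measurable functions.
\end{definition}

The case $n=1$ says that $f$ is increasing. Linear maps commute with
$\Delta$, so $\cN_{\mathsf s}(B,-)$ is a class of maps.

\subsection{Cubes}
A \emph{cube} of $B$ is a function $c:\cP([n])\to B$ of the form
$c(I)=\sum_{J\subseteq I}a_J$, with all $a_J\in B$. By
inclusion--exclusion, this relation between $c$ and $a$ is equivalent
to $a_J=\sum_{I\subseteq J}(-1)^{\#J-\#I}c(I)$.

\begin{lemma}\label{lem:cubes}
A function $f:\Ball B\to D$ is totally monotonic iff $f\circ c$ is a
cube for every cube $c$ with values in $\Ball B$.
\end{lemma}
\begin{proof}
The function $I\mapsto x+u_I$ is a cube, and the coefficient of index
$[n]$ of its image is $\Delta f(x;\vec u)$. So the condition is
sufficient.

Conversely, let $f$ be totally monotonic and let $c$ have coefficients
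$a_J$. Their sum $c([n])$ lies in $\Ball B$. Hence
$b_\cK=\Delta f(0;(a_J)_{J\in\cK})$ belongs to $D$ for each
$\cK\subseteq\cP([n])$. By inclusion--exclusion,
\[
  f(c(I))=\sum_{\cK\subseteq\cP(I)}b_\cK
  =\sum_{K\subseteq I}\Big(\sum_{\bigcup\cK=K}b_\cK\Big),
\]
so $f\circ c$ is a cube.
\end{proof}

\subsection{Composition, linearization and currying}

\begin{proposition}\label{prop:stable}
The sets $\cN_{\mathsf s}(B,D)$ satisfy \Ax{Comp}, \Ax{Dirac} and
\Ax{Curry}.
\end{proposition}
\begin{proof}
We take the three properties in turn.

\Case\Ax{Comp}. Composites are totally monotonic by
Lemma~\ref{lem:cubes}, and they are clearly bounded,
$\omega$-continuous and measurable. Constant maps and linear maps send
cubes to cubes. A bilinear map $h$ sends the cube with coefficients
$(a_J,a'_J)$ to the cube with coefficients
$\sum_{J\cup J'=K}h(a_J,a'_{J'})$. It is $\omega$-continuous because
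$\sup_j\sup_kh(x_j,y_k)=\sup_kh(x_k,y_k)$ for increasing sequences.

\Case\Ax{Dirac}. The difference $\Delta\delta(x;\vec u)$ is the
function $t\mapsto\Delta t(x;\vec u)$ on $T$. It is nonnegative by the
definition of $T$. It is bounded and measurable, being a signed sum of
evaluations. It is an integrator, because
\[
  \ell(\Delta f(x;\vec u))=\Delta(\ell\circ f)(x;\vec u)
\]
and $\Delta f(x;\vec u)\in D$ when $f$ is stable. Thus
$\delta:\Ball B\to\oc B$ is totally monotonic. It is
$\omega$-continuous because each $t$ is and the lubs of $\oc B$ are
pointwise. We already know that it is bounded and measurable.

\Case\Ax{Curry}. Fix $x$ and $\vec u$ with $x+u_{[n]}\in\Ball B$, and
define $g:\Ball C\to D$ by
$g(y)=\Delta f((x,y);(u_1,0),\dots,(u_n,0))$. Then
\[
  \Delta g(y;\vec v)
  =\Delta f((x,y);(u_1,0),\dots,(u_n,0),(0,v_1),\dots,(0,v_k))\in D,
\]
so $g$ is totally monotonic. It is also a signed sum of the bounded,
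measurable and $\omega$-continuous functions $f(x+u_I,-)$. Composing
with tests shows that it has these three properties too, by
\Ax{Msnorm}, Lemma~\ref{lem:meas} and \Ax{Mssep} respectively. So
$g\in C\Rightarrow D$.

For $n=0$ this says that $F(x)\in C\Rightarrow D$. For general $n$ it
says that $\Delta F(x;\vec u)=g$ lies in $C\Rightarrow D$, so $F$ is
totally monotonic. Finally, $F$ is bounded, it is measurable
by~\eqref{eq:exp}, and it is $\omega$-continuous because the lubs of
$C\Rightarrow D$ are pointwise.
\end{proof}

\section{Analytic functions}

\begin{definition}[{\cite[\S8]{EG25}}]
A function $f:\Ball B\to D$ is \emph{analytic} if it is bounded and
there are symmetric $n$-linear maps $f_n:B^n\to D$ such that
$f(x)=\sum_{n\geq0}f_n(x^n)$ on $\Ball B$. We write
$\cN_{\mathsf a}(B,D)$ for the set of analytic functions.
\end{definition}

Such an $f$ is measurable, being the limit of a bounded increasing
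sequence of $D^{\Ball B}$. If $h$ is linear, then $h\circ f$ is
analytic with coefficients $h\circ f_n$. So $\cN_{\mathsf a}(B,-)$ is a
class of maps.

\subsection{Sums of monomials}
Let $h:B^n\to D$ be $n$-linear. If $n\geq1$ and
$x_1,\dots,x_n\in\Ball B$ have mean $x$, then $x_i\leq nx$ for all $i$,
and so $h(\vec x)\leq n^nh(x^n)$. Hence, for all $n\geq0$,
\begin{equation}\label{eq:bound}
  \Norm h\leq n^n\sup_{x\in\Ball B}\Norm{h(x^n)}.
\end{equation}
The next lemma spares us from computing the coefficients of a
composite.

\begin{lemma}\label{lem:monomials}
Let $f:\Ball B\to D$ be bounded. Suppose that
$f(x)=\sum_jh_j(x^{n_j})$ on $\Ball B$, for a countable family of
$n_j$-linear maps $h_j$. Then $f$ is analytic.
\end{lemma}
\begin{proof}
By~\eqref{eq:bound}, the finite partial sums of the family
$(h_j)_{n_j=n}$ have norm $\leq n^n\Norm f$. So this family has a sum
in the cone $\Lin(B,\dots,B;D)$, computed pointwise. Let $f_n$ be the
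average of this sum over all permutations of its arguments. Regrouping
the terms by degree gives $f(x)=\sum_nf_n(x^n)$.
\end{proof}

\subsection{Composition, linearization and currying}

\begin{proposition}\label{prop:analytic}
The sets $\cN_{\mathsf a}(B,D)$ satisfy \Ax{Comp}, \Ax{Dirac} and
\Ax{Curry}.
\end{proposition}
\begin{proof}
Again we take the three properties in turn.

\Case\Ax{Comp}. Constant maps and linear maps are analytic. A bilinear
map $h$ is the restriction to the diagonal of the bilinear map
$((x,y),(x',y'))\mapsto h(x,y')$, so Lemma~\ref{lem:monomials} applies
to it. The lemma also applies to a composite, since
\[
  g(f(x))=\sum_n\sum_{k_1,\dots,k_n}
  g_n\big(f_{k_1}(x^{k_1}),\dots,f_{k_n}(x^{k_n})\big).
\]

\Case\Ax{Dirac}. Let $t\in T$ have coefficients $t_k$. Take $n\geq1$,
$\vec x\in(\Ball B)^n$ and $0<\varepsilon\leq1/n$. By multilinearity,
\[
  \Delta t(0;\varepsilon\vec x)
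  =\sum_k\varepsilon^k\sum_{p:[k]\to[n]}
  \Big(\sum_{p([k])\subseteq I\subseteq[n]}(-1)^{n-\#I}\Big)\,
  t_k(x_{p(1)},\dots,x_{p(k)}).
\]
The innermost sum is $1$ if $p$ is onto and $0$ otherwise. So this
convergent power series in $\varepsilon$ has no term of degree $<n$,
and its term of degree $n$ is $n!\,t_n(\vec x)\,\varepsilon^n$.
Therefore
\[
  t_0=t(0),\qquad
  t_n(\vec x)=\lim_{q\to\infty}\frac{q^n}{n!}\,\Delta t(0;\vec x/q),
\]
where $q$ ranges over the integers $\geq n$. Hence $t$ determines
$t_n$, and $(\vec x,t)\mapsto t_n(\vec x)$ is measurable on
$(\Ball B)^n\times T$, being a limit of signed sums of evaluations and
bounded by $n^n$ thanks to~\eqref{eq:bound}.

For $\vec x\in B^n$ we can thus define $\delta_n(\vec x)\in1^T$ by
$\delta_n(\vec x)(t)=t_n(\vec x)$. This is an integrator, because
\[
  \ell(f_n(\vec x))=(\ell\circ f)_n(\vec x).
\]
The map $\delta_n:B^n\to\oc B$ is symmetric, and it is $n$-linear by
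Lemma~\ref{lem:pointwise}. Finally $\delta(x)=\sum_n\delta_n(x^n)$,
since the tests in $\cM_0^{\oc B}$ are the evaluations at the $t\in T$.
So $\delta$ is analytic.

\Case\Ax{Curry}. Writing $(x,y)=(x,0)+(0,y)$, we get
$f(x,y)=\sum_{k,l}f_{k,l}(x^k,y^l)$, where
\[
  f_{k,l}(\vec x,\vec y)=\binom{k+l}k
  f_{k+l}((x_1,0),\dots,(x_k,0),(0,y_1),\dots,(0,y_l))
\]
is $(k+l)$-linear. By Lemma~\ref{lem:monomials}, $F(x)$ belongs to
$C\Rightarrow D$, and so does the function
$F_{k,l}(\vec x):y\mapsto f_{k,l}(\vec x,y^l)$. The map
$F_{k,l}:B^k\to(C\Rightarrow D)$ is $k$-linear by
Lemma~\ref{lem:pointwise}. The tests $y\triangleright m$ show that
$F(x)=\sum_{k,l}F_{k,l}(x^k)$. As $F$ is bounded, it is analytic by
Lemma~\ref{lem:monomials}.
\end{proof}

\section{The linear-non-linear adjunction}

Let $\cN$ be $\cN_{\mathsf s}$ or $\cN_{\mathsf a}$. By \Ax{Comp}, the
integrable cones form a category $\cC$ with $\cC(B,D)=\Ball\cN(B,D)$.
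This is the category $\SC$ of~\cite{EG25} in the first case and $\AC$
in the second. Restriction to unit balls is a faithful functor
$\IC\to\cC$ which is the identity on objects. We write $x^!$ for
$\delta(x)\in\Ball(\oc B)$.

\begin{theorem}[Ehrhard and Geoffroy]\label{th:main}
Let $\cC$ be $\SC$ or $\AC$.
\begin{enumerate}
\item The category $\IC$ is complete, cocomplete and symmetric monoidal
  closed.
\item The functor $\IC\to\cC$ has a left adjoint, and $\cC$ is
  isomorphic to the Kleisli category of the induced comonad $\oc$.
\item The category $\cC$ has all small products and is cartesian
  closed.
\item With this comonad, $\IC$ is a Seely category.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) consists of Propositions~\ref{prop:limits}
and~\ref{prop:colimits} and Theorem~\ref{th:smcc}. For the other parts
we use only \Ax{Comp}, \Ax{Dirac} and \Ax{Curry}, which hold by
Propositions~\ref{prop:stable} and~\ref{prop:analytic}.

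\Case(2). By Theorem~\ref{th:lin}, composition with
$\delta\in\cC(B,\oc B)$ is a bijection $\IC(\oc B,D)\to\cC(B,D)$. So
$\delta$ is a universal arrow, and $B\mapsto\oc B$ extends to a left
adjoint. The induced comonad is given by
\[
  (\oc h)(x^!)=h(x)^!,\qquad\der(x^!)=x,\qquad\dig(x^!)=(x^!)^! .
\]
The Kleisli identity $\der$ corresponds to the identity of $\cC$. The
Kleisli composite $\bar g\circ\oc\bar f\circ\dig$ sends $x^!$ to
$g(f(x))$, so it corresponds to $g\circ f$.

\Case(3). A right adjoint preserves products, so the products of $\IC$
are products in $\cC$. For $f\in\Ball(C\Rightarrow D)$ and
$y\in\Ball C$, put
\[
  \Ev(f,y)=f(y)=\bar f(y^!).
\]
This is the composite of the map $(f,y)\mapsto(\bar f,y^!)$, which
belongs to $\cC$ by~\eqref{eq:girard} and \Ax{Dirac}, with the bilinear
evaluation of $\oc C\multimap D$. So $\Ev$ belongs to $\cC$ by
\Ax{Comp}. The map $F\mapsto\Ev\circ(F\with\mathrm{id})$ from
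$\cC(B,C\Rightarrow D)$ to $\cC(B\with C,D)$ is ordinary uncurrying.
Hence it is injective, and it is surjective by \Ax{Curry}.

\Case(4). By~\eqref{eq:tensor}, \eqref{eq:girard} and parts (2) and
(3), we have bijections natural in $D$:
\begin{align*}
  \IC(\oc(B\with C),D)&\simeq\cC(B\with C,D)\simeq\cC(B,C\Rightarrow D)\\
  &\simeq\IC(\oc B,\oc C\multimap D)\simeq\IC(\oc B\otimes\oc C,D),\\
  \IC(\oc\top,D)&\simeq\cC(\top,D)\simeq\Ball D\simeq\IC(1,D).
\end{align*}
By the Yoneda lemma they are given by composition with isomorphisms
$\sm^2$ and $\sm^0$. Following the identity through the bijections, we
find
\[
  \sm^2(x^!\otimes y^!)=(x,y)^!,\qquad\sm^0(1)=0^! .
\]
Consider a morphism whose source is an iterated tensor product of cones
of the form $\oc B$ or $1$. It is determined by its values on pure
tensors. By Theorem~\ref{th:lin}, applied to one factor at a time, it
is even determined by the pure tensors whose factors are of the form
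$x^!$ or $1$. So it suffices to check the required equations on these,
using the displayed formulas. The common value of the two sides is the
following.
\[
\begin{array}{lll}
  \text{equation}&\text{argument}&\text{value of both sides}\\ \hline
  \text{naturality in }h,k\rule{0pt}{2.6ex}
    &x^!\otimes y^!&(h(x),k(y))^!\\
  \text{associativity}&(x^!\otimes y^!)\otimes z^!&(x,(y,z))^!\\
  \text{units}&x^!\otimes1,\ \ 1\otimes x^!&x^!\\
  \text{symmetry}&x^!\otimes y^!&(y,x)^!\\
  \text{\eqref{eq:seely}}&x^!\otimes y^!&(x^!,y^!)^!
\end{array}
\]
This completes the proof.
\end{proof}

In~\cite{EG25} the tensor product and the exponentials are defined by
these same adjunctions, so ours are canonically isomorphic to theirs.
That paper points out that it has no concrete description of these
objects. The next statement gives one which does not quantify over all
cones.

\begin{proposition}
Each of the following cones is the least closed subset of the
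corresponding $1^T$ that contains the indicated functionals:
\begin{itemize}
\item for $B\otimes C$, the evaluations $t\mapsto t(x,y)$;
\item for the stable $\oc B$, the differences
  $t\mapsto\Delta t(x;\vec u)$;
\item for the analytic $\oc B$, the coefficients
  $t\mapsto t_n(\vec x)$.
\end{itemize}
\end{proposition}
\begin{proof}
Intersections of closed sets are closed, so the least such set $P$
exists. It is contained in $\Free\cF$, and the inclusion $i$ is a
morphism by Lemma~\ref{lem:pointwise}. The Dirac map ranges in $P$; in
the analytic case this is because $\delta(x)=\sum_n\delta_n(x^n)$. Call
$\delta'$ its corestriction to $P$. Our three proofs of \Ax{Dirac}
showed that the listed functionals lie in $\Free\cF$, and then used
only that $\Free\cF$ is closed. So they also give $\delta'\in\cF(P)$.
Since $i\circ\overline{\delta'}\circ\delta=\delta$,
Theorem~\ref{th:lin} implies that $i\circ\overline{\delta'}$ is the
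identity. Hence $i$ is onto.
\end{proof}

\section*{Conclusion}

The equation that defines integrals in a cone also defines the tensor
product, the colimits and both exponentials, once measures are replaced
by more general functionals. For an exponential, all that has to be
checked is the three properties of Section~\ref{sec:needed}. Any other
class of nonlinear functions with these properties gives a Seely
structure on $\IC$ by the same proof.

We have not revisited the further results of~\cite{EG25} on kernels,
sampling and probabilistic coherence spaces, nor the freeness theorem
of~\cite{GTW26}. They apply to the objects constructed here, which have
the same universal properties.

\end{document}
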